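\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof That Cubic Planar Graphs Can Need Many Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that, for every $\ell$, some cubic 3-vertex-connected planar bipartite graph with $O(\ell^3)$ vertices has no planar straight-line drawing with its vertices on $\ell$ lines. We give a simpler proof. Its geometric part is one induction, the same one that bounds the height of a drawing of nested triangles, with chords of a polygon in place of horizontal lines. Its graphs are obtained from a prism by repeating one local operation.
\end{abstract}

\section{Introduction}

How many lines are needed to cover the vertices of a planar straight-line drawing of a given graph, if we may choose both the drawing and the lines? Often the answer is very small. Trees, outerplanar graphs, and grids can all be wound around the crossing point of two lines~\cite{BDDEW,CFLRVW}. Other known results on this question include:
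\begin{itemize}
\item Triangulations with $n$ vertices that need $\Omega(n^{0.01})$ lines, because their dual graphs have no long cycles~\cite{RV,CFLRVW}.
\item Stacked triangulations that need a logarithmic number of lines~\cite{EppBook,BFMW}.
\item NP-hardness of deciding whether two lines suffice~\cite{BFMW}.
\item Drawings of all 4-connected $n$-vertex triangulations on at most $\sqrt{2n}$ lines~\cite{Fel}.
\end{itemize}
Firman et al.~\cite{FLSW} conjectured that two lines suffice for every cubic (3-regular) planar graph. Eppstein~\cite{Epp} refuted this with the following theorem.

\begin{theorem}[Eppstein]
\label{thm:main}
For each positive integer $\ell$ there is a cubic, 3-vertex-connected, planar, bipartite graph $G_\ell$ with $O(\ell^3)$ vertices such that, in every planar straight-line drawing of $G_\ell$, more than $\ell$ lines are needed to cover the vertices.
\end{theorem}

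The only earlier proof that we know of is Eppstein's; our comparisons are with its arXiv version. We keep his plan, which is to use so many disjoint families of nested hexagons that one family encloses no crossing of the lines, and then to count the segments of the lines inside that family. We simplify the proof in two ways.

First, we replace its geometric core. Eppstein studies the regions into which the lines cut the outermost hexagon. He proves that their adjacency graph is a tree, by analyzing the order in which lines cross a closed curve. He then uses leaves of the tree to find segments that an inner hexagon must miss, and discards these segments one hexagon at a time. We need neither the regions nor the tree, and we never have to find an extreme segment. Starting from the center of the family, we step outward through one vertex of each hexagon and meet a new segment at every step (Lemma~\ref{lem:chords}).

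Second, we simplify the graph. Eppstein's graph, specified by a figure, is an array of nested hexagons completed by extra vertices along its boundary. Ours has no boundary to complete, and all four of its required properties follow from one observation about a single vertex (Lemma~\ref{lem:wrap}).

Apart from the Jordan curve theorem, the only substantial fact that we use is Whitney's theorem on unique embeddings, which the original proof also uses. Eppstein adds that his graphs can be chosen either to have bounded pathwidth or to be drawable on $O(\ell)$ lines. We check after the proof that ours have both properties.

\section{Examples of cubic size}

\subsection{Overview}

Our model is the familiar argument for nested triangles~\cite{DLT}. Suppose that $r$ nested polygons have their vertices on a set of horizontal lines, and that one of these lines passes through the interiors of all the polygons. Then at least $r$ of the lines lie above it. For, the innermost polygon has a vertex on a higher line, and that line passes through the interiors of the other $r-1$ polygons.

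This argument uses very little about the lines: they are disjoint, each has two sides, and an edge cannot cross one of them twice. Disjoint chords of a polygon have the same properties. If a hexagon encloses no crossing of $\ell$ given lines, then these lines cut out $O(\ell)$ disjoint chords, so only $O(\ell)$ nested polygons with vertices on the lines fit inside it. The lines have $O(\ell^2)$ crossings, so $O(\ell^2)$ families of $O(\ell)$ nested hexagons will prove the theorem.

\subsection{Nested polygons on disjoint chords}

A \emph{polygon} is a simple closed polygonal curve. It need not be convex, and it may have angles equal to $\pi$. Its \emph{interior} and \emph{exterior} are the bounded and unbounded components of its complement. A \emph{chord} of a polygon $P$ is an open line segment in the interior of $P$ whose endpoints lie on $P$. By the Jordan curve theorem, a chord splits the interior of $P$ into two connected open sets, its \emph{sides}, and lies on the boundary of both.

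\begin{lemma}
\label{lem:chords}
Let $\mathcal S$ be a set of pairwise disjoint chords of a polygon $P$. Let $Q_1,\dots,Q_r$ be polygons in the interior of $P$, each in the interior of the preceding ones, with all their vertices on chords of $\mathcal S$. If $s\in\mathcal S$ meets the interior of every $Q_i$, then each side of $s$ contains at least $r$ chords of $\mathcal S$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and let $R$ be a side of $s$.

The chord $s$ has points in the interior of $Q_r$ and, near its ends, in the exterior of $Q_r$. Therefore so does $R$. Being connected, $R$ contains a point $x$ of some edge of $Q_r$. This edge has an endpoint $w$ in $R$: otherwise it would reach $s$ in both directions from $x$, and $x$ would lie on the segment $s$.

Let $t\in\mathcal S$ be the chord through $w$. It is disjoint from $s$, so it lies in $R$. The union of $s$ and its other side is connected and avoids $t$, so it lies in one side of $t$. The remaining side $T$ of $t$ is therefore contained in $R$. Since $w$ is in the interiors of $Q_1,\dots,Q_{r-1}$, the induction hypothesis gives $r-1$ chords in $T$. Together with $t$, these are $r$ chords in $R$.
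\end{proof}

\subsection{Wrapping a vertex in a hexagon}

Let $v$ be a vertex of a cubic plane graph, with neighbors $u_1,u_2,u_3$. To \emph{wrap} $v$, draw a small circle around it, meeting each edge $vu_i$ at a new vertex $b_i$. Put another new vertex on each of the three arcs of the circle, making it a hexagon $b_1a_1b_2a_2b_3a_3$. Finally, replace the three edges $vb_i$ by the three edges $va_i$ (Figure~\ref{fig:wrap}). This is a standard operation for generating cubic bipartite planar graphs; see~\cite{HMM}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
\foreach \t in {90,210,330} {\draw (0,0)--(\t:1.7);}
\fill (0,0) circle (1.7pt);
\node at (0,-0.3) {$v$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw (30:1.2)--(90:1.2)--(150:1.2)--(210:1.2)--(270:1.2)--(330:1.2)--cycle;
\foreach \t in {90,210,330} {\draw (\t:1.2)--(\t:1.7);}
\foreach \t in {30,150,270} {\draw (0,0)--(\t:1.2);}
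\foreach \t in {30,90,150,210,270,330} {\fill (\t:1.2) circle (1.7pt);}
\fill (0,0) circle (1.7pt);
\node at (0,0.3) {$v$};
\node at (78:1.45) {$b_1$};
\node at (150:1.5) {$a_1$};
\node at (222:1.48) {$b_2$};
\node at (270:1.48) {$a_2$};
\node at (318:1.48) {$b_3$};
\node at (30:1.5) {$a_3$};
\end{scope}
\begin{scope}[xshift=8.4cm]
\foreach \q in {1.2,0.8,0.4} {
  \draw (30:\q)--(90:\q)--(150:\q)--(210:\q)--(270:\q)--(330:\q)--cycle;
  \foreach \t in {30,90,150,210,270,330} {\fill (\t:\q) circle (1.7pt);}
}
\foreach \t in {90,210,330} {\draw (\t:1.2)--(\t:1.7); \draw (\t:0.4)--(\t:0.8);}
\foreach \t in {30,150,270} {\draw (\t:0.8)--(\t:1.2); \draw (0,0)--(\t:0.4);}
\fill (0,0) circle (1.7pt);
\end{scope}
\end{tikzpicture}
\caption{A vertex, the same vertex wrapped once, and wrapped three times.}
\label{fig:wrap}
\end{figure}

\begin{lemma}
\label{lem:wrap}
If a plane graph $G$ is cubic, bipartite, and 3-vertex-connected, then so is the plane graph obtained by wrapping any vertex $v$.
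\end{lemma}

\begin{proof}
The new graph is cubic. To 2-color it, give each $b_i$ the color of $v$ and each $a_i$ the opposite color.

The new graph consists of two 2-vertex-connected parts joined by the three disjoint edges $b_iu_i$. One part is $G-v$, and the other is formed by $v$ and the hexagon. Delete at most two vertices. If each part loses at most one, then both parts stay connected and an edge $b_iu_i$ survives. Otherwise one part is intact. Contracting it to a vertex leaves either $G$ or the graph of the cube, with two vertices deleted, and this is connected.
\end{proof}

\subsection{The main result}

Whitney's theorem~\cite{Whi} (see also~\cite[Chapter~4]{Die}) states that, given two embeddings of a 3-vertex-connected graph in the sphere, some homeomorphism of the sphere carries each vertex and edge of the first to the same vertex and edge of the second.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
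Let $m\ge2$ be the least integer with $4m\ge\binom{\ell}{2}+2$. The prism over a $2m$-gon has $4m$ vertices and is cubic, planar, bipartite, and 3-vertex-connected. Form $G_\ell$ by wrapping each of these $4m$ vertices $3\ell+1$ times. By Lemma~\ref{lem:wrap}, $G_\ell$ has the same four properties, and it has $4m(18\ell+7)=O(\ell^3)$ vertices. The hexagons added at a prism vertex $v$ bound $3\ell+1$ strictly nested closed disks around $v$, and the disks of different prism vertices are disjoint.

Suppose that $G_\ell$ has a planar straight-line drawing with its vertices on $\ell$ lines. Add a point $\infty$ to the plane to make it a sphere. By Whitney's theorem, the hexagons of this drawing bound disks in the sphere that are nested and disjoint in the same way. There are at least $\binom{\ell}{2}+2$ outermost disks, so one of them contains neither $\infty$ nor any of the at most $\binom{\ell}{2}$ crossings of the lines. This gives a hexagon $P$ with no crossing in its interior, and in that interior $3\ell$ nested hexagons surrounding a vertex $v$.

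Let $\mathcal S$ be the set of chords in which the $\ell$ lines meet the interior of $P$. These chords are pairwise disjoint and cover all vertices inside $P$. Each line meets the six edges of $P$ in at most six points or segments, which leave at most five bounded gaps on the line. Hence $|\mathcal S|\le5\ell$. But by Lemma~\ref{lem:chords}, the chord through $v$ has at least $3\ell$ chords of $\mathcal S$ on each of its two sides, a contradiction.
\end{proof}

We finish by checking the two additional properties mentioned in the introduction. For the pathwidth, list the prism vertices rung by rung around the prism, and insert before each one the vertices of its hexagons, one hexagon at a time from the outside inward. Only $O(1)$ edges leave any prefix of this list. Thus the cutwidth, and with it the pathwidth, is $O(1)$.

For a drawing on $O(\ell)$ lines, put the two $2m$-cycles of the prism at the points $(i,\pm1)$ and $(i,\pm2)$, for $1\le i\le m$. Then move the four corners of the outer cycle to $(0,\pm2)$ and $(m+1,\pm2)$. From each vertex $v$ draw six rays, three along its edges and three bisecting the angles between consecutive edges. Put the $j$th hexagon around $v$ on these rays at distance $\varepsilon/j$ from $v$, for a small fixed $\varepsilon>0$. These hexagons are convex and nested, and the edges joining them run along the rays, so the drawing is planar. All ray directions are multiples of $\pi/8$, so the vertices lie on $O(\ell)$ horizontal lines.

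\section{Conclusions and open problems}

Eppstein's theorem follows from his pigeonhole argument on crossings together with the nested triangles induction, applied to chords. The only price of our simplifications is a constant factor: our families of hexagons are about twice as deep as his. This comes from the crude bound of five chords per line. His sharper bound of three, combined with Lemma~\ref{lem:chords}, recovers his depth of $3\ell/2+O(1)$.

Our graphs can be drawn on $O(\ell)$ lines, so a better analysis of them cannot improve the exponent in Theorem~\ref{thm:main}. Is there a cubic planar graph with $o(\ell^3)$ vertices that cannot be drawn on $\ell$ lines? Can such a graph have bounded pathwidth?

\end{document}
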